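# The instantaneous-normal-mode spectrum does not determine the specific heat of a liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baggioli and Zaccone proposed to calculate the specific heat of liquids from the instantaneous-normal-mode (INM) spectrum. Schirmacher, Bryk and Ruocco criticized their formula, and purely classical INM formulas have appeared since. We prove that no formula which depends continuously on the INM spectrum and the pair distribution function holds for all classical fluids. We construct smooth pair potentials which, in the thermodynamic limit, reproduce both functions of the Lennard-Jones fluid to any accuracy, at every single-phase density and temperature. Their specific heat exceeds the Lennard-Jones value by an arbitrary sum of Schottky terms. Conversely, the unstable modes can be removed, or exchanged with the stable ones, without changing the thermodynamics.

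---

Baggioli and Zaccone (BZ) [1] calculate the specific heat of liquids by inserting into Debye's formula a model for the instantaneous-normal-mode (INM) spectrum $\rho(\lambda)$, the eigenvalue distribution of the Hessian of the potential energy [2]. Schirmacher, Bryk and Ruocco [3] objected that a quantum formula does not apply to a classical liquid, that the model does not match known INM spectra, and that the fitted data were mostly supercritical.

These objections leave open whether a classical formula, supplied with the true spectrum, could succeed. The Hessian is a static quantity, so the absence of dynamics from the partition function does not decide the matter. Moon, Thébaud, Lindsay and Egami [4] have proposed such a formula for the total energy,

$$
\frac{E}{N}=3k_BT-\frac32k_BT\,I,\qquad I=2f_u\quad\text{or}\quad I=\frac{f_u}{1-f_u}, \tag{1}
$$

where $f_u$ is the fraction of unstable modes. With the second choice they reproduce simulated specific heats of argon, silicon and iron to about 5%. Recent INM work is reviewed in Ref. [5]. Hard spheres and square wells have different specific heats and the same, vanishing, Hessian, but this example says nothing about realistic spectra.

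Here we answer the question in the negative for the spectrum of the Lennard-Jones (LJ) liquid itself. We ($i$) construct modified LJ potentials and calculate their thermodynamics, ($ii$) calculate their INM spectrum and structure, and ($iii$) draw the consequences for theories of the specific heat.

Several ingredients are known. Weak long-range potentials are treated following Lebowitz and Penrose [6]. Terraced pair potentials are used in liquid theory [7], and prescribing derivatives outside a small set is the idea behind Lusin-type theorems [8]. Averaging over fast oscillations is standard in homogenization. Different potentials can give nearly the same pair statistics [9], despite Henderson's uniqueness theorem [10]. The low-frequency spectra of glasses are sensitive to how the potential is cut off [11]. We know of no earlier theorem that separates the INM spectrum of a liquid from its specific heat.

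We use LJ units with $k_B=1$, so that $\phi(r)=4(r^{-12}-r^{-6})$. The $N$ particles occupy a cube of side $L$ with hard walls, at density $n=N/L^3$ and temperature $T=1/\beta$. The potential energy is $U=\sum_{i<j}\phi(r_{ij})$ and its Hessian is $H$.

Let $\kappa_\parallel(r)$ and $\kappa_\perp(r)$ be smooth functions on $r>0$ which, with their first two derivatives, are $O(r^{-8})$ at infinity. They define a spring-network matrix $M$ by

$$
\boldsymbol\xi\cdot M\boldsymbol\xi=\sum_{i<j}\Big[\kappa_\parallel(r_{ij})\,|\boldsymbol\xi_{ij}^{\parallel}|^2+\kappa_\perp(r_{ij})\,|\boldsymbol\xi_{ij}^{\perp}|^2\Big], \tag{2}
$$

where $\boldsymbol\xi_i-\boldsymbol\xi_j$ has been split along and across the bond. The choice $\kappa_\parallel=\phi''$, $\kappa_\perp=\phi'/r$ gives $M=H$.

We consider three kinds of observables $X$:

- the energy $U$;
- the sums $\sum_{i<j}h(r_{ij})$, with $h$ Lipschitz and of bounded support, which probe the pair distribution function $g(r)$;
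- the traces $\mathrm{Tr}f(M)$, with $f$ Lipschitz and of bounded variation, which probe the spectrum.

For each of them put

$$
G(\beta,t)=\limsup_{N\to\infty}\frac1N\ln\frac1{N!}\int e^{-\beta U+tX}\,d^{3N}x . \tag{3}
$$

The function $G(\beta)=G(\beta,0)$ is a finite limit, and the same limit is obtained along any sequence of growing cubes whose densities tend to $n$ [12]. The bounds (6) and (8) below give $|X|\le C(U+CN)$. Hence $G$ is finite near $t=0$, and it is convex and therefore continuous there.

By Jensen's inequality all limit points of $\langle X\rangle/N$ lie between the one-sided derivatives $x^\pm=\partial_tG(\beta,0^\pm)$. We call a state *single-phase* if $x^-=x^+$ for these observables. This is the usual condition that no first-order transition occurs in a field coupled to $X$. We write $u$ for the LJ potential energy per particle.

**Theorem.** *Fix $\kappa_\parallel$, $\kappa_\perp$ and positive numbers $a_l,\delta_l$, $l=1,\dots,p$, where $p=0$ is allowed. There are smooth pair potentials $\phi_R$, independent of $N$, $n$ and $T$, with $\phi_R=\phi$ for $r\ge R$ and $|\phi_R-\phi|\le\max_l\delta_l+1/R$, which have the following property. Let $U_R$, $H_R$ and $\langle\cdot\rangle_R$ be their energy, Hessian and canonical average. At every single-phase state of the LJ fluid, as $N\to\infty$ and then $R\to\infty$,*

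$$
\frac1N\langle U_R\rangle_R\;\to\;u+\frac n2\sum_l a_l\delta_l\,e^{-\delta_l/T}, \tag{4}
$$

$$
\frac1N\Big\langle\sum_{i<j} h(r_{ij})\Big\rangle_R\to\lim_N\frac1N\Big\langle\sum_{i<j} h(r_{ij})\Big\rangle,\qquad
\frac1N\langle\mathrm{Tr}f(H_R)\rangle_R\to\lim_N\frac1N\langle\mathrm{Tr}f(M)\rangle . \tag{5}
$$

*The convergence is uniform on compact intervals of single-phase temperatures. At any other state, all limit points lie in the intervals obtained on replacing the LJ values by $[x^-,x^+]$.*

Thus $\kappa_\parallel,\kappa_\perp$ set the spectrum, the numbers $a_l,\delta_l$ set the specific heat, and the two choices are independent.

**($i$)** We begin with the thermodynamics. Constants $C$ do not depend on $N$, $R$ or the configuration, except as shown by a subscript. The symbol $o(1)$ refers to the limit $N\to\infty$ followed by $R\to\infty$.

The potential $2r^{-12}-4r^{-6}$ is a rescaled LJ potential. It is therefore stable: its total energy is at least $-BN$ for some $B$ [12]. It follows that

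$$
\tilde U:=U+(B+1)N\;\ge\;N+\sum_{i<j}r_{ij}^{-12}. \tag{6}
$$

Let $m_\alpha$ be the occupation numbers of a grid of unit cubes. Divide a cube holding $m\ge2$ particles into $k^3$ equal subcubes, with $k=\lfloor(m/2)^{1/3}\rfloor$. At least $m/2$ pairs share a subcube, and each has $r^{-12}\ge m^4/C$. Hence

$$
\sum_\alpha m_\alpha^5\le C\tilde U. \tag{7}
$$

Using $2m_\alpha m_{\alpha'}\le m_\alpha^2+m_{\alpha'}^2$, we obtain for every nonincreasing $\psi\ge0$

$$
\sum_{i<j}\psi(r_{ij})\le C\Big[\psi(0)+\int_0^\infty\psi(r)\,r^2dr\Big]\tilde U. \tag{8}
$$

The first lemma says that a rapidly oscillating potential acts only through its averaged Boltzmann factor, uniformly in the system size.

**Lemma 1.** *Let $q(r,\theta)$ be continuous, of period 1 in $\theta$, and zero for $r\ge D$. Put*

$$
\bar q(r)=-\ln\int_0^1e^{-q(r,\theta)}d\theta,\qquad Q=\sum_{i<j}q(r_{ij},r_{ij}/\epsilon),\qquad\bar Q=\sum_{i<j}\bar q(r_{ij}).
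$$

*Let $\Phi=-\beta U+tX$, with $X=\sum h$ or $X=\mathrm{Tr}f(M)$. For every $\gamma>0$ there is an $\epsilon_0$ such that, for $\epsilon<\epsilon_0$, all $N$ and all $L\ge1$,*

$$
\int e^{\Phi-\bar Q-\gamma\tilde U}\le\int e^{\Phi-Q}\le\int e^{\Phi-\bar Q+\gamma\tilde U}. \tag{9}
$$

*One $\epsilon_0$ serves for all $q$ in a compact set, if $\beta$, $t$, the Lipschitz constants of $f$ and $h$, and the support of $h$ are bounded.*

*Proof.* We choose small numbers $d$, $\eta_0\le d/4$ and $\epsilon_0$, in this order. Tile the box with cubic cells of side $\eta\in[\eta_0/2,\eta_0]$, and let $y_i$ be the center of the cell containing $x_i$.

Call a pair *close* if $|y_i-y_j|<d$. Call particle $i$ *bad* if $|y_i-y_j|\le D+1$ for some member $j$ of a close pair, and *good* otherwise. A *fiber* is the set of configurations obtained by fixing the cell of every particle and the positions of the bad ones. The fibers partition configuration space, so it suffices to prove (9) on each fiber.

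*Pairs of bad particles are negligible.* By (6) there are at most $(2d)^{12}\tilde U$ close pairs. The bad particles therefore occupy at most $C_Dd^{12}\tilde U$ unit cubes. By Hölder's inequality and (7), the number of pairs of bad particles within distance $D$ is at most

$$
C_D\sum_{\text{these cubes}}m_\alpha^2\le C_D\,(d^{12}\tilde U)^{3/5}\,\tilde U^{2/5}=C_D\,d^{36/5}\,\tilde U .
$$

For small $d$ they contribute at most $\gamma\tilde U$ to $|Q|$ and to $|\bar Q|$.

*The exponent $\Phi$ is nearly constant on a fiber.* A pair containing a good particle has $r_{ij}\ge d/2$ throughout the fiber. At such distances $\phi'$ and the gradient of the $3\times3$ bond matrix in (2) are bounded by $C_d(1+r)^{-7}$. By (8), the variations of $U$, of $\sum h$, and of $M$ in trace norm are at most a constant times $\eta\tilde U$. Lidskii's inequality for ordered eigenvalues, $\sum_k|\lambda_k(A)-\lambda_k(A')|\le\|A-A'\|_1$ [13], gives the same bound for $\mathrm{Tr}f(M)$. For small $\eta_0$, both $\Phi$ and $\tilde U$ thus vary by at most $\gamma\tilde U$.

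*The good particles can be integrated out one at a time.* Let $i$ be good, with cell $\Gamma$. The other particles with $|y_j-y_i|\le D+1$ belong to no close pair. They are at least $d/2$ from each other and from $\Gamma$, and their number is bounded by some $m_0(d,D)$. We claim that, uniformly over all such positions $z_1,\dots,z_m$,

$$
\frac1{|\Gamma|}\int_\Gamma\Big[\prod_je^{-q(|x-z_j|,\,|x-z_j|/\epsilon)}-\prod_je^{-\bar q(|x-z_j|)}\Big]dx\;\to\;0\qquad(\epsilon\to0). \tag{10}
$$

Approximate $\prod_je^{-q(|x-z_j|,\theta_j)}$ uniformly by its Fejér sums in $\theta_1,\dots,\theta_m$. The constant Fourier term is the second product in (10). Each of the finitely many other terms gives an integral

$$
\int_\Gamma A(x)\,e^{2\pi i\Psi(x)/\epsilon}dx,\qquad\Psi(x)=\sum_jk_j|x-z_j|,
$$

with equicontinuous, bounded amplitudes $A$ and integers $k_j$ that are not all zero.

The phase $\Psi$ is real analytic on the connected set $\mathbb R^3\setminus\{z_j\}$. It is not constant, because it has a conical singularity at some $z_j$. Hence $\nabla\Psi\ne0$ almost everywhere, and the volume of $\{x\in\Gamma:|\nabla\Psi|\le\tau\}$ decreases to zero with $\tau$. This volume is upper semicontinuous in the $z_j$ and $\eta$, which range over a compact set. By Dini's theorem it tends to zero uniformly.

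Now divide $\Gamma$ into subcubes of side about $\epsilon^{2/3}$. On each of them $A$ is nearly constant and $\Psi/\epsilon$ is linear up to $O(\epsilon^{1/3})$. If $|\nabla\Psi|>\tau/2$ at the center, the linear phase factor averages to $O(\epsilon^{1/3}/\tau)$. For small $\epsilon$ the remaining subcubes lie in $\{|\nabla\Psi|\le\tau\}$. Letting $\epsilon\to0$ and then $\tau\to0$ proves (10).

By the continuity of $\bar q$, for small $\eta_0$ and $\epsilon$ the cell average of the first product in (10) equals $\exp[-\sum_j\bar q(|y_i-y_j|)]$ up to a factor $e^{\pm\gamma}$. This value does not depend on where the other particles lie in their cells.

Order the particles with the bad ones first, and assign each pair to its later member. Integrating over the good particles in reverse order replaces their part of $Q$ by $\sum\bar q(|y_i-y_j|)$, with an error of at most $\gamma N$. Their part of $\bar Q$ differs from this sum by at most $\gamma N$ as well. All errors together are at most $C\gamma\tilde U$, and $\gamma$ was arbitrary. ∎

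The averaged potential that we shall meet is weak and of long range. Let $b\ge0$ be smooth and radial, supported in $|x|\le1/4$, with $\int b=1$. Put

$$
b_R(x)=R^{-3}b(x/R),\qquad K_R=b_R*b_R,\qquad W=\sum_{i<j}K_R(r_{ij}).
$$

Then $K_R\le CR^{-3}$, $|K_R'|\le CR^{-4}$, and $K_R=0$ for $r\ge R/2$. By (8), $W\le C\tilde U$. The following is the Lebowitz–Penrose argument [6] for a repulsive tail.

**Lemma 2.** *For all configurations, $W/N\ge n/2-o(1)$. If $c\ge0$ and $\beta_R\to\beta$, then*

$$
\frac1N\ln\frac1{N!}\int e^{-\beta_RU-cW}\ge G(\beta)-\frac{cn}2-o(1). \tag{11}
$$

*Proof.* The first statement follows from the Cauchy–Schwarz inequality:

$$
2W+NK_R(0)=\int\Big[\sum_ib_R(x-x_i)\Big]^2dx\ge\frac{N^2}{(L+R)^3}.
$$

For the second, fix a large integer $m$ and define $\ell$ by $m/\ell^3=n(1+1/m)$. For large $N$ the box contains at least $N/m+1$ disjoint cubes of side $\ell$. Restrict the integral by placing $m$ particles in each of $\lfloor N/m\rfloor$ cubes and the remainder in one more, always inside the concentric cube of side $\ell-1$.

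Particles in different cubes then have $r\ge1$ and hence $\phi\le0$. A Riemann sum gives $W\le\frac12N(m/\ell^3)[1+O(\ell/R)]$. The lower limit of the left side of (11) is therefore at least

$$
\frac1m\ln Z_m-\frac{cn}{2}\Big(1+\frac1m\Big),
$$

where $Z_m$ is the configuration integral, including $1/m!$, of $m$ particles in a cube of side $\ell-1$. As $m\to\infty$, $m^{-1}\ln Z_m\to G(\beta)$. ∎

We now construct $\phi_R$, for large integers $R$, from *shoulders*, which store heat, and a *staircase*, which sets the Hessian. Put $\zeta=R^{-4}$, $A_0=0$ and $A_l=a_1+\dots+a_l$.

For the shoulders, define on $0\le\theta<1$

$$
s_0(r,\theta)=\begin{cases}\delta_l,& A_{l-1}K_R(r)\le\theta<A_lK_R(r),\\[2pt]0,&\text{otherwise}.\end{cases}
$$

Extend $s_0$ periodically in $\theta$ and evenly in $r$. Let $s$ be its convolution with a smooth nonnegative mollifier of radius $\zeta$.

For the staircase, let $w$ be a smooth sawtooth of period 1, with $|w|\le1$ and $w'=-1$ except within $\zeta$ of the integers. Let $v$ be a smooth cutoff, $0\le v\le1$, equal to 1 on $[2/R,R-1]$ and to 0 outside $[1/R,R]$. Its shape on $[R-1,R]$ is taken independent of $R$. Put $S(r)=r+\epsilon\,v(r)\,w(r/\epsilon)$ and

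$$
\phi_R(r)=\phi(S)+S\kappa_\perp(S)\,(r-S)+\tfrac12\kappa_\parallel(S)\,(r-S)^2+s(r,r/\epsilon). \tag{12}
$$

We say that $(r,\theta)$ lies on a *ramp* if $r\le R$ and $\theta$ is within $2\zeta$, modulo 1, of one of the numbers $A_lK_R(r)$, $0\le l\le p$. Off the ramps, $s(r,r/\epsilon)$ is locally constant in $r$, and so is $S$ for $2/R<r<R-1$. Choose a continuous periodic function $0\le\chi(r,\theta)\le1$ which equals 1 on the ramps, vanishes for $r\ge R+1$, and satisfies $\int_0^1\chi\,d\theta\le C\zeta$.

Since $|r-S|\le\epsilon$, we can fix $\epsilon=\epsilon_R$ so small that three conditions hold:

1. $|\phi_R-\phi-s|\le R^{-4}$ everywhere.
2. Off the ramps and for $2/R<r<R-1$, the stiffnesses $\phi_R''=\kappa_\parallel(S)$ and $\phi_R'/r=[S\kappa_\perp(S)+\kappa_\parallel(S)(r-S)]/r$ are within $R^{-4}$ of $\kappa_\parallel(r)$ and $\kappa_\perp(r)$.
3. Lemma 1 holds with $\gamma=1/R$ for $q=\beta's-t'\chi$, whenever $\beta'$, $t'$ and the parameters listed in that lemma are at most $R$ in modulus.

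No state point enters this choice. Any given state point and observable are covered by condition 3 once $R$ is large.

By condition 1 and (8),

$$
U_R=U+\sum_{i<j}s(r_{ij},r_{ij}/\epsilon)+O(R^{-1})\,\tilde U. \tag{13}
$$

Since $s\ge0$, the potential $\phi_R$ is stable for large $R$. Introduce

$$
c(\beta)=\sum_la_l\big(1-e^{-\beta\delta_l}\big)\ge0 .
$$

For bounded $\beta$ and $t'$, and for $r\le R+1$,

$$
\int_0^1e^{-\beta s+t'\chi}\,d\theta=1-c(\beta)K_R(r)+O(R^{-4}).
$$

Taking the logarithm and using (8), we find for $q=\beta s-t'\chi$

$$
\bar Q=c(\beta)\,W+O(R^{-1})\,\tilde U. \tag{14}
$$

Let $\beta_R\to\beta$ be any sequence, and let $Z_R$ be the configuration integral of $\phi_R$, including $1/N!$. A term $o(1)\tilde U$ in an exponent merely shifts $\beta$ by $o(1)$ and adds $o(1)N$. By (13), Lemma 1 with $t=t'=0$, and (14), $Z_R(\beta_R)$ lies between the two integrals

$$
\frac1{N!}\int e^{-\beta U-c(\beta)W\pm o(1)\tilde U}.
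$$

Lemma 2 and the continuity of $G$ now give

$$
\frac1N\ln Z_R(\beta_R)=G(\beta)-\frac n2\,c(\beta)+o(1). \tag{15}
$$

Jensen's inequality gives $t\langle U_R\rangle_R\le\ln Z_R(\beta_R-t)-\ln Z_R(\beta_R)$. Insert (15), divide by $Nt$, and let $t\to0$ from either side after the other limits. All limit points of $\langle U_R\rangle_R/N$ then lie in $[x^-,x^+]+\frac n2c'(\beta)$, where $x^\pm$ belong to $X=U$. This proves (4).

Conclusion: the shoulders add to the specific heat the Schottky terms

$$
\Delta c_V(T)=\frac n2\sum_la_l\Big(\frac{\delta_l}T\Big)^2e^{-\delta_l/T}, \tag{16}
$$

in the sense that the heat absorbed between two temperatures increases, in the limit, by $\int\Delta c_V\,dT$. The staircase adds nothing.

**($ii$)** Next we show that the shoulders are invisible in the spectrum and in the structure. Write $H_R-M=E_1+E_2$ by sorting the pairs into two classes.

The matrix $E_1$ collects the pairs which lie on a ramp or have $r_{ij}\le2/R$. Each pair contributes a matrix of rank at most 3, however large its entries are. By (6),

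$$
\mathrm{rank}\,E_1\le3\sum_{i<j}\chi(r_{ij},r_{ij}/\epsilon)+3\,(2/R)^{12}\,\tilde U .
$$

The matrix $E_2$ collects the other pairs. For $r<R-1$ their bond matrices are $O(R^{-4})$ by condition 2. For $r\ge R-1$ we have $s=0$. On $[R-1,R]$, off the ramps,

$$
S'=1-v+\epsilon v'w,\qquad S''=-2v'+\epsilon v''w
$$

are bounded, and $S=r$ beyond $R$. These bond matrices are therefore $O(r^{-7})$. By (8), $\|E_2\|_1\le CR^{-1}\tilde U$.

A perturbation of rank $k$ changes the eigenvalue counting function by at most $k$ [13]. It therefore changes $\mathrm{Tr}f$ by at most $k\,V(f)$, where $V(f)$ is the total variation of $f$. Together with Lidskii's inequality this yields

$$
\big|\mathrm{Tr}f(H_R)-\mathrm{Tr}f(M)\big|\le3V(f)\sum_{i<j}\chi(r_{ij},r_{ij}/\epsilon)+O(R^{-1})\,\tilde U. \tag{17}
$$

Put $X_R=\mathrm{Tr}f(H_R)$, $X=\mathrm{Tr}f(M)$ and $t'=3|t|V(f)$, with $t$ small and fixed. By (13) and (17),

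$$
-\beta_RU_R+tX_R\le-\beta_RU+tX-Q+O(R^{-1})\,\tilde U,
$$

where $Q$ belongs to $q=\beta_Rs-t'\chi$. For $X_R=X=\sum h$ the same inequality holds with $t'=0$. We apply Lemma 1, then (14), then the lower bound on $W$ in Lemma 2. The result is

$$
\frac1N\ln\frac1{N!}\int e^{-\beta_RU_R+tX_R}\le G(\beta,t)-\frac n2\,c(\beta)+o(1).
$$

On subtracting (15) the shoulder term cancels, and Jensen's inequality gives

$$
\frac tN\langle X_R\rangle_R\le\frac1N\ln\big\langle e^{tX_R}\big\rangle_R\le G(\beta,t)-G(\beta,0)+o(1). \tag{18}
$$

Dividing by $t$ and letting $t\to0^\pm$ places all limit points of $\langle X_R\rangle_R/N$ in $[x^-,x^+]$. This proves (5).

The sequence $\beta_R\to\beta$ was arbitrary. Moreover $x^-=x^+$ is continuous in $\beta$ on a single-phase interval, because $G$ is continuous and is convex in $t$. The convergence in (4) and (5) is therefore uniform on compact single-phase intervals. The theorem is proved. ∎

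Conclusion: the additional heat is stored by pairs on the flat tops of the shoulders, which contribute energy but no curvature. Only the vanishing number of pairs per particle on the ramps reveals the shoulders to the Hessian.

**($iii$)** We finally apply the theorem to formulas for the specific heat. Fix a density and an interval $[T_1,T_2]$ of single-phase LJ states, for instance in the liquid. Call a functional $F[\rho,g;T]$ *continuous* at a given set of data if it changes arbitrarily little when $T$ and finitely many of the averages in (5) change sufficiently little. It may be nonlinear, and it may depend on $n$, the mass, $\hbar$ and the LJ parameters.

This class contains all mode sums whose kernel is Lipschitz and of bounded variation, such as Debye's. If the LJ spectrum has no $\delta$ peak at $\lambda=0$, it also contains continuous functions of $f_u$.

**Corollary 1.** *No functional that is continuous at the LJ data for $T_1\le T\le T_2$ satisfies*

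$$
\frac{E(T_2)-E(T_1)}N=\int_{T_1}^{T_2}F[\rho,g;T]\,dT \tag{19}
$$

*in the thermodynamic limit for all smooth, stable pair potentials. Its error is unbounded even among potentials that differ from $\phi$ by less than any given $\delta_0>0$.*

*Proof.* Take $M=H$, $p=1$ and $\delta_1<\delta_0$. By (5), its uniformity, and the compactness of $[T_1,T_2]$, the right side of (19) for $\phi_R$ tends to its LJ value. By (4), the left side tends to its LJ value plus $\int\Delta c_V\,dT$. This excess is proportional to the arbitrary number $a_1$. ∎

The same argument, applied at a single temperature, excludes continuous formulas for the energy. The shape of $c_V(T)$ is not fixed by the spectrum either.

**Corollary 2.** *Let $\Delta(T)$ be any continuous function on $[T_1,T_2]$, and let $\delta_0>0$. There are two fluids, with potentials within $\delta_0$ of $\phi$, which reproduce the LJ spectrum and $g(r)$ to any prescribed accuracy, and whose specific heats differ by $\Delta(T)$. The last statement holds for the integrals over all subintervals, to any prescribed accuracy.*

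*Proof.* Linear combinations of the functions $T^{-2}e^{-\delta/T}$, $0<\delta<\delta_0$, are dense in $C[T_1,T_2]$. Indeed, a signed measure annihilating all of them gives a Laplace transform that vanishes on an interval, so the measure is zero. Approximate $\Delta$ by such a combination. Use (16) with $M=H$ to assign the positive terms to one fluid and the negative terms to the other. ∎

In particular, the decrease of $c_V$ with temperature, which BZ attribute to the INM spectrum, does not follow from that spectrum. A single level $\delta_1>2T_2$ with large $a_1$ reverses the trend and leaves the spectrum unchanged.

Conversely, for $p=0$ the free energy tends to that of the LJ fluid at every state point, by (15), while the spectrum is that of $M$. The choice $M=-H$ exchanges the stable and unstable branches. The unstable branch can also be removed altogether.

**Corollary 3.** *For $\kappa_\parallel=\kappa_\perp=e^{-r}$ and any $a_l,\delta_l$, the fraction of unstable modes of $\phi_R$ tends to zero at every density and temperature. No single-phase assumption is needed.*

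*Proof.* Divide the box into cubes of side $\ell$ and delete the springs between different cubes. This can only lower the eigenvalues of $M$. Each occupied cube then has three zero modes, and all its other eigenvalues exceed $\mu=e^{-\sqrt3\ell}$.

Take a nonincreasing Lipschitz function $f$ with $f=1$ for $\lambda\le0$ and $f=0$ for $\lambda\ge\mu$. Then $\mathrm{Tr}f(M)\le3\lceil L/\ell\rceil^3$ for every configuration, so that $x^+\le3/(n\ell^3)$. By the theorem, the limit points of $f_u$ are at most $1/(n\ell^3)$, and $\ell$ is arbitrary. ∎

For all these fluids Eq. (1) predicts, in the limit, the Dulong–Petit energy $3k_BT$. Their actual energy is the LJ energy plus the arbitrarily large term in (4).

The result has the following limits of scope.

- The ramps produce a vanishing fraction of very large eigenvalues. Unbounded moments of the spectrum, such as the Einstein frequency, are not controlled.
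- The function $g(r)$ converges at every fixed resolution, but not pointwise. There is thus no conflict with Henderson's theorem [10] or with the exact energy equation recalled in Ref. [3].
- We make no statement about the spectrum of the velocity autocorrelation function.
- The potentials (12) are close to $\phi$ in value but not in slope, and they are artificial. A formula such as (1) may remain a useful approximation for a restricted class of materials.

We conclude that the difficulty found in Ref. [3] cannot be removed by a better model spectrum, a classical weight function or a better choice of data. The specific heat of a classical liquid is not a continuous functional of its INM spectrum, even when $g(r)$ is supplied as well. Any derivation of such a relation must use further information about the interaction.

---

[1] M. Baggioli and A. Zaccone, Phys. Rev. E **104**, 014103 (2021).

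[2] R. M. Stratt, Acc. Chem. Res. **28**, 201 (1995); T. Keyes, J. Phys. Chem. A **101**, 2921 (1997).

[3] W. Schirmacher, T. Bryk, and G. Ruocco, Phys. Rev. E **106**, 066101 (2022); arXiv:2203.05318.

[4] J. Moon, S. Thébaud, L. Lindsay, and T. Egami, Phys. Rev. Research **6**, 013206 (2024); arXiv:2210.06218.

[5] J. Moon, arXiv:2603.22266 (2026).

[6] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

[7] K. B. Hollingshead, A. Jain, and T. M. Truskett, arXiv:1309.1395 (2013).

[8] G. Alberti, J. Funct. Anal. **100**, 110 (1991).

[9] H. Wang, F. H. Stillinger, and S. Torquato, J. Chem. Phys. **153**, 124106 (2020).

[10] R. L. Henderson, Phys. Lett. A **49**, 197 (1974).

[11] W. Schirmacher *et al.*, Nat. Commun. **15**, 3107 (2024).

[12] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969), Chap. 3.

[13] R. Bhatia, *Matrix Analysis* (Springer, New York, 1997), Chap. III.
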